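\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\cl}{\mathcal L}
\newcommand{\cu}{\mathcal U}
\newcommand{\ch}{\mathcal H}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\rn}{\mathrm n}
\newcommand{\rd}{\mathrm d}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[The stability diagram of weakly pumped Kerr combs]{On the stability diagram of weakly pumped Kerr frequency combs in the Lugiato--Lefever model}
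\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35Q55, 35B35; Secondary 35B10, 35B32}
\keywords{Lugiato--Lefever, Kerr frequency combs, dnoidal waves, subharmonic stability}

\begin{abstract}
We study the steady states of the Lugiato--Lefever equation which bifurcate from the dnoidal waves of period $2T$. The pump $h$ is small, but its size does not depend on $T$ or on the damping $\al$. We show that the two branches meet in a single fold, and that one of them is spectrally stable up to the fold, uniformly as $T\to\infty$. Near the shortest dnoidal period this fails: an oscillatory instability appears, and we compute its threshold. For perturbations of arbitrary period, we show that, outside thin transition layers, the comb is either diffusively stable or unstable on every proper multiple of its period, according to the sign of an explicit function. Finally, for fixed $T$ and $\al\geq Ch^2$, the equation has no other stable nonconstant steady state.
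\end{abstract}

\maketitle

\section{Introduction}

The optical field in a pumped Kerr resonator is described by the Lugiato--Lefever equation \cite{LL}. In the normalization of \cite{HSS}, it reads
\begin{equation}\label{LL}
iu_t+u_{xx}-u+2|u|^2u=-i\al u-h,
\end{equation}
with damping $\al>0$ and pump $h>0$. Frequency combs are its nonconstant $2T$-periodic steady states, so they solve
\begin{equation}\label{prof}
-\vp''+\vp-2|\vp|^2\vp=i\al\vp+h .
\end{equation}

Combs close to constants have been analyzed by local bifurcation theory, see \cite{DH}. Combs of order one were constructed by Hakkaev, Stanislavova and Stefanov \cite{HSS} from the dnoidal waves of the cubic NLS; see \cite{SAK} for formal asymptotics and numerics. In \cite{HSS} one first fixes $T$ and the ratio $\al/h$, the latter strictly below a threshold $\rho_T$. For $h$ small, depending on both, there are two combs. One is unstable, and the other has its co-periodic spectrum in $\{0,-2\al\}\cup\{\Re\la=-\al\}$. Bengel \cite{B} proved the corresponding theorem for solitary waves on the line.

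For fixed $T$ and $h\to0$, these combs are unstable to perturbations of long period. On the other hand, Bengel and de Rijk \cite{BdR} fix $\al$ and $h$ and construct diffusively stable pulse trains, with any number of pulses per period, along sequences of periods tending to infinity. They use the theory of long periodic waves of \cite{SS}, in which stability is governed by the oscillating tail of the pulse. This mechanism was found formally in \cite{M,CBGM}, and numerical studies of the stability of such trains can be found in \cite{Qi,Sil}. These theorems do not say at which period the trains become stable, and they exclude the edge of the existence region.

Our aim is to treat all of these regimes at once, for combs with one pulse per period, under a single smallness condition on $h$.

\subsection{The dnoidal waves and the linearized problem}
Let $\mathbf K,\mathbf E$ be the complete elliptic integrals and put $T_*=\pi/\sqrt2$. Each $T>T_*$ equals $\sqrt{2-k^2}\,\mathbf K(k)$ for a unique $k\in(0,1)$, and
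$$
\phi(x)=\phi_T(x)=\frac1{\sqrt{2-k^2}}\dn\Big(\frac{x}{\sqrt{2-k^2}},k\Big)
$$
is a $2T$-periodic solution of \eqref{prof} with $\al=h=0$. The limiting cases are $\phi_{T_*}=1/\sqrt2$ and $\phi_\infty=\sech$. Put $L_+=-\p_x^2+1-6\phi^2$, $L_-=-\p_x^2+1-2\phi^2$ and, with the scalar product of $L^2(-T,T)$,
$$
\rho_T=\frac{\dpr1\phi}{\|\phi\|^2}=\frac{\pi\sqrt{2-k^2}}{2\mathbf E(k)},\qquad
c_T=-\frac{\|\phi\|^2}{\dpr{L_+^{-1}\phi}{\phi}}>0 .
$$

We identify $\C$ with $\R^2$, so that multiplication by $i$ becomes $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $A(\vp)$ be the real symmetric matrix of the map $v\mapsto(1-4|\vp|^2)v-2\vp^2\bar v$, and let $\cl_\vp=-\p_x^2+A(\vp)$. The eigenvalues $\la$ of the linearization of \eqref{LL} at $\vp$, with Floquet exponent $\xi\in[-\pi,\pi]$, are determined by
\begin{equation}\label{ev}
\cl_\vp v=\mu Jv,\qquad \mu=\la+\al,\qquad v(x+2T)=e^{i\xi}v(x)\in\C^2 .
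\end{equation}
Rotations commute with $J$, so we may replace $\vp$ by $e^{-i\theta}\vp$ in \eqref{ev}.

Stability always means spectral stability. We call $\vp$ \emph{$N$-stable} if \eqref{ev} has no eigenvalue with $\Re\la>0$ and $e^{iN\xi}=1$, and \emph{stable} if it is $1$-stable. We call $\vp$ \emph{diffusively stable} if the following two conditions hold. For $\xi=0$, the eigenvalue $\la=0$ is algebraically simple and all others have $\Re\la<0$. For some $c>0$ and all $\xi$, all eigenvalues satisfy $\Re\la\leq-c\xi^2$. This implies $N$-stability for all $N$.

\subsection{Main results}
In the first three theorems, $T_0>T_*$ is arbitrary. \emph{All constants, including those in $O(\cdot)$, depend only on $T_0$.} We start with existence.

\begin{theorem}\label{t1}
There are $h_0,\delta>0$ such that for all $0<h<h_0$ and $T\geq T_0$ there is a number
$$
\al_*=\rho_Th+O(h^3)
$$
with the following property. Up to translations, the number of $2T$-periodic solutions of \eqref{prof} with $\inf_{\theta,x_0}\|\vp-e^{i\theta}\phi_T(\cdot-x_0)\|_\infty<\delta$ is two if $0<\al<\al_*$, one if $\al=\al_*$, and zero if $\al>\al_*$. These solutions can be chosen even, and
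$$
\vp^\pm=e^{i\theta_\pm}\phi_T+O(h),\qquad 0<\theta_+\leq\theta_-<\pi,\qquad \al=h(\rho_T+O(h))\sin\theta_\pm .
$$
\end{theorem}

The next result gives their co-periodic spectrum on the entire existence range.

\begin{theorem}\label{t2}
Let $0<h<h_0$, $T\geq T_0$ and $0<\al\leq\al_*$. For $\xi=0$, the spectrum of $\vp^\pm$ consists of
$$
0,\qquad -2\al,\qquad -\al+\sqrt{\al^2+\nu_0},\qquad -\al-\sqrt{\al^2+\nu_0},
$$
and of eigenvalues on the line $\Re\la=-\al$. Here $\nu_0$ is real and
$$
\nu_0=\pm(c_T+O(h))\sqrt{\al_*^2-\al^2}\quad\text{for }\vp^\pm .
$$
In particular $\vp^-$ is stable. If $\al<\al_*$, then zero is a simple eigenvalue and $\vp^+$ is unstable.
\end{theorem}

We turn to the other Floquet exponents. Let $r=h^2+O(h^4)$ be the intensity of the small constant solution, that is, the small root of $r[(1-2r)^2+\al^2]=h^2$. For $\al>2r$, define $\kappa,\om>0$ and $\Theta$ by
\begin{equation}\label{Theta}
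\kappa+\frac{i\om}2=\sqrt{1-4r+i\sqrt{\al^2-4r^2}},\qquad \Theta=\om T+\arccos\frac{2r}\al .
\end{equation}

\begin{theorem}\label{t3}
There is $C_0$ such that the following holds for $0<h<h_0$, $T\geq T_0$ and $0<\al\leq\al_*$.
\begin{enumerate}
\item If $\al\leq2r$, then $\vp^-$ is $N$-unstable for every $N\geq2$. The same is true if $\al>2r$ and either $\Theta\leq\pi-C_0h$ or $\sin\Theta\geq C_0h$.
\item If $2r<\al\leq\al_*-e^{-T}$ and $\sin\Theta\leq-C_0h$, then $\vp^-$ is diffusively stable.
\end{enumerate}
\end{theorem}

One would like to remove $T_0$ altogether, and to say that $\vp^-$ is stable for all $T>T_*$ once $h$ is below an absolute constant. This turns out to be false. The correct threshold is
$$
T_H=\frac\pi{\sqrt2}+\frac{3\pi}8\,(3+2\sqrt6)\,\sqrt{\max\{h^2-\al^2/2,\,0\}} .
$$

\begin{theorem}\label{t4}
There are absolute constants $h_0,C$ such that, for $0<h<h_0$, the number $\al_*=\rho_Th+O(h^3)$ and the combs $\vp^-$, $0<\al\leq\al_*$, continue to all $T\geq T_*+Ch^2$. In this range:
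\begin{enumerate}
\item if $T\geq T_H+Ch^2$, then $\vp^-$ is stable;
\item if $T\leq T_H-Ch^2$, then $\vp^-$ has a pair of non-real unstable eigenvalues with $\xi=0$;
\item Theorem \ref{t3} holds, with an absolute constant $C_0$.
\end{enumerate}
\end{theorem}

Our last result concerns all steady states, with no assumption on their size or shape.

\begin{theorem}\label{t5}
For each $T>T_*$ there are $h_1,C_1>0$ such that the following holds for $0<h<h_1$ and $\al\geq C_1h^2$. If $\vp$ is a stable nonconstant $2T$-periodic solution of \eqref{prof}, then $\al\leq\al_*$ and $\vp$ is a translate of $\vp^-$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item If $T$ and $\al/h<\rho_T$ are fixed, then $|\nu_0|\sim h\gg\al^2$, and Theorem \ref{t2} gives the stability theorem of \cite{HSS}. The description of the spectrum in \cite{HSS} ceases to hold at a distance of order $h^3$ from the fold, where two more eigenvalues leave the line $\Re\la=-\al$. For $T=\infty$, the leading term $\al_*\approx\pi h/2$ goes back to the formal work \cite{KN}, see also \cite{BZ}.
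\item For fixed $\al/h\in(0,\pi/2)$ we have $\om=\al(1+O(h^2))$ and $\Theta=\om T+\pi/2+O(h)$. The first window of subharmonic stability is therefore
$$
\frac\pi{2\al}+O(1)<T<\frac{3\pi}{2\al}+O(1).
$$
The threshold $\al=2r$ for the existence of such windows is exact.
\item Proposition \ref{exact} gives a necessary and sufficient condition for diffusive stability, valid also in the layers that Theorem \ref{t3} leaves out. It shows that some exclusion near the fold is needed. We do not locate the transitions inside these layers, or inside the $O(h^2)$ layers of Theorem \ref{t4}, and we do not treat pumps of order one.
\item For the passage from spectral to nonlinear stability, see \cite{StSt,HJPR}.
\end{enumerate}

As in \cite{HSS}, we use that \eqref{ev} is a Hamiltonian problem in $\mu$. Two devices give the uniformity. We prescribe the phase of the comb and solve for $\al$, which removes the singularity at the fold. We then write the periodic Evans function of \cite{G} as an exact $2\times2$ determinant. A Wronskian identity gives its exponentially small entries with a \emph{relative} error $O(h)$, however large $T$ is.

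\section{Preliminaries}

\subsection{Spectral properties of the dnoidal waves}
The function $\phi$ is positive, even and decreasing on $[0,T]$. Since $\phi'^2=\phi^2-\phi^4-\mathrm{const}\leq\phi^2$ and $\phi(T)\leq\sqrt{1-k^2}\leq Ce^{-T}$, we have
\begin{equation}\label{decay}
\phi+|\phi'|+|\phi''|\leq Ce^{-|x|},\qquad |x|\leq T .
\end{equation}
Also $\phi_T\to\sech$ locally uniformly as $T\to\infty$. We use the following known facts, see \cite{A,HSS} for periodic boundary conditions and \cite{W} for the line.

\begin{proposition}\label{known}
Let $T_*<T\leq\infty$. Then $L_-\geq0$, with kernel spanned by $\phi$. The operator $L_+$ has exactly one negative eigenvalue, its kernel is spanned by $\phi'$, and $\dpr{L_+^{-1}\phi}\phi<0$. Consequently $L_+\geq0$ on $\{\phi\}^\perp$.
\end{proposition}

The first and last assertions hold also for $T=T_*$, by Fourier series.

For $\beta\in\{0,\frac12\}$ and $2T$-periodic $w=w_1+iw_2$, put $\|w\|_{j,\beta}=\sum_{l\leq j}\sup_{|x|\leq T}e^{\beta|x|}|w^{(l)}(x)|$.

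\begin{lemma}\label{inv}
For $T\geq T_0$, $\al\in\R$ and periodic $w\in C^2$ with $w_1'(0)=0$,
$$
\|w\|_{2,\beta}+|\al|\leq C\big(\|\cl_\phi w-i\al\phi\|_{0,\beta}+|w_2(0)|\big).
$$
\end{lemma}

\begin{proof}
The operator $(1-\p_x^2)^{-1}$ is convolution with $\frac12e^{-|x|}$, and the distance to $2T\mathbf Z$ is $1$-Lipschitz. Hence, uniformly in $T$,
\begin{equation}\label{apr}
\|w\|_{2,\beta}\leq C\big(\|\cl_\phi w-i\al\phi\|_{0,\beta}+|\al|+\|\phi^2w\|_{0,\beta}\big).
\end{equation}
Suppose the lemma fails along a sequence with $\|w\|_{2,\beta}+|\al|=1$. We may assume that $T$ converges in $[T_0,\infty]$, that $\al$ converges, and that $w$ converges in $C^1_{loc}$. The limit is bounded, it is periodic if $T<\infty$, and it satisfies $L_+w_1=0$, $L_-w_2=\al\phi$ and $w_1'(0)=w_2(0)=0$. Pairing with $\phi$ gives $\al=0$. So $w_1$ and $w_2$ are multiples of $\phi'$ and $\phi$, and they vanish by the conditions at $0$. By \eqref{decay}, $\|\phi^2w\|_{0,\beta}\to0$ along the sequence. This contradicts \eqref{apr}.
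\end{proof}

\subsection{A priori information on the eigenvalues}
In the next two lemmas, $\psi$ is any continuous $2T$-periodic function, and we consider \eqref{ev} with $\cl_\psi$. The first is a uniform version of the usual Krein signature argument.

\begin{lemma}\label{small}
For each $\mu_1>0$ there are $\delta_1,T_1>0$ with the following property. Let $T\geq T_*$ and $\|\psi-\phi_T\|_\infty\leq\delta_1$, and assume that $\xi=0$ or $T\geq T_1$. Then every eigenvalue with $\Re\mu\neq0$ satisfies $|\mu|<\mu_1$.
\end{lemma}

\begin{proof}
In the identity $\dpr{\cl_\psi v}v=\mu\dpr{Jv}v$, the first product is real and the second is imaginary. So both vanish if $\Re\mu\neq0$. With $\|v\|_{H^1(-T,T)}=1$, this gives
$$
\int_{-T}^T\phi^2(6|v_1|^2+2|v_2|^2)\,dx=1+O(\delta_1).
$$
Take a sequence of counterexamples with $\delta_1\to0$ and $T_1\to\infty$. Along a subsequence, either $T\to\infty$, or $T$ has a finite limit and $\xi=0$. Moreover $v$ converges locally uniformly, and locally weakly in $H^1$. By \eqref{decay}, the limit satisfies $v\neq0$ and $\dpr{L_+v_1}{v_1}+\dpr{L_-v_2}{v_2}\leq0$.

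Testing \eqref{ev} against a fixed function not orthogonal to the limit of $Jv$ shows that $\mu$ stays bounded. So in the limit $L_+v_1=-\mu v_2$ and $L_-v_2=\mu v_1$, with $|\mu|\geq\mu_1$. The second equation gives $v_1\perp\phi$. By Proposition \ref{known}, both quadratic forms are nonnegative, so both vanish. Thus $L_-v_2=0$, hence $v_1=0$, hence $v_2=0$. This is a contradiction.
\end{proof}

The second lemma is the classical modulational instability of the dnoidal waves.

\begin{lemma}\label{mi}
For each $T_1$ there is $\delta_1>0$ such that, if $T_*\leq T\leq T_1$, $\|\psi-\phi_T\|_\infty\leq\delta_1$ and $\xi\in[2\pi/3,\pi]$, there is an eigenvalue with $\Re\mu\geq\delta_1$.
\end{lemma}

\begin{proof}
For $0<\xi\leq\pi$, the lowest eigenvalue of a Hill operator with exponent $\xi$ lies strictly between its first two periodic eigenvalues. So with this boundary condition $L_->0$, while $L_+$ has a negative eigenvalue. Then $L_-^{1/2}L_+L_-^{1/2}$ has a negative eigenvalue $-\mu^2$, and $\mu>0$ is an eigenvalue of \eqref{ev} for $\psi=\phi$. The claim follows from the continuity of isolated eigenvalues and from compactness in $(T,\xi)$.
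\end{proof}

The small eigenvalues will be found in terms of
$$
\nu=\mu^2-\al^2=\la(\la+2\al).
$$

\begin{lemma}\label{hur}
Let $\al>0$ and $P,Q\in\R$, and put $\ch=Q-P^2/4+2\al^2P$. Consider the four values of $\la$ with $\nu^2-P\nu+Q=0$. If $Q<0$ or $P>0$, one of them has $\Re\la>0$. If $Q>0>P$, then all have $\Re\la<0$ when $\ch<0$, and a non-real pair has $\Re\la>0$ when $\ch>0$.
\end{lemma}

\begin{proof}
Use the identity $4\al^2\Re\nu+(\Im\nu)^2=4((\Re\mu)^2-\al^2)((\Im\mu)^2+\al^2)$. At a non-real root $\nu$, its left side equals $\ch$.
\end{proof}

\section{Construction of the waves up to the fold}\label{s3}

In this section we prove Theorem \ref{t1}. Put $\vp=e^{i\theta}\psi$ and $f=f_1+if_2=he^{-i\theta}$. We solve
\begin{equation}\label{rot}
-\psi''+\psi-2|\psi|^2\psi-i\al\psi=f,\qquad \Im\psi(0)=0,
\end{equation}
for the pair $(\psi,\al)$, with $f$ as the parameter.

\subsection{Solving for the profile and the damping}
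Let $\psi_\infty(\al,f)$ be the small solution of $(1-2|\psi_\infty|^2-i\al)\psi_\infty=f$, so that $|\psi_\infty|^2=r$. Write $\psi=\psi_\infty+\phi+w$ and $n(\psi)=|\psi|^2\psi$. Then \eqref{rot} becomes
$$
-w''+w-2\big[n(\psi_\infty+\phi+w)-n(\psi_\infty)-n(\phi)\big]-i\al(\phi+w)=0,\qquad w_2(0)+\Im\psi_\infty=0 .
$$
We work with even functions, and use the norm $\|\cdot\|_{2,1/2}$ for $w$ and $\|\cdot\|_{0,1/2}$ for the first equation. Every term contains a factor $\phi$ or $w$. So the left sides are analytic in $(w,\al,f)$ near $0$, with bounds independent of $T$. Their derivative in $(w,\al)$ at $0$ is $(w,\al)\mapsto(\cl_\phi w-i\al\phi,w_2(0))$. This map is Fredholm of index zero, so by Lemma \ref{inv} it has a uniformly bounded inverse.

The implicit function theorem gives analytic functions $w(f)$ and $\al(f)$ on a disc independent of $T$, with uniformly bounded derivatives. In particular,
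\begin{equation}\label{w}
|\psi-\psi_\infty-\phi|\leq Che^{-|x|/2},\qquad |x|\leq T .
\end{equation}

\subsection{The fold}\label{fold}
Complex conjugation shows that $\al$ is odd in $f_2$. The identity $\al\|\psi\|^2=-\Im(f\int\bar\psi)$ shows that its linear part is $-\rho_Tf_2$. Therefore
\begin{equation}\label{al}
\al=h\sin\theta\,\big(\rho_T+\rho_1h\cos\theta+O(h^2)\big),
\end{equation}
where $\rho_1=O(1)$ and the remainder is estimated in $C^2$ with respect to $\theta$. So $\al>0$ exactly for $\theta\in(0,\pi)$. On this interval $\al$ has a single critical point $\theta_*=\pi/2+O(h)$. It is a nondegenerate maximum, with value $\al_*=\rho_Th+O(h^3)$. The intervals $(0,\theta_*]$ and $[\theta_*,\pi)$ give $\vp^+$ and $\vp^-$.

Put $\si=\p_\theta\al=\rho_Tf_1+O(h^2)$. Both $\si^2/h^2$ and $(\al_*^2-\al^2)/h^2$ have a double zero at $\theta_*$, and both are $O(h)$-close to $\rho_T^2\cos^2\theta$ in $C^2$ (the remainder in \eqref{al} is also $O(h^2)$ in $C^3$). Their difference is thus $O(h(\theta-\theta_*)^2)$, while each is at least $c(\theta-\theta_*)^2$ on $[0,\pi]$. Hence
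\begin{equation}\label{sig}
\si=\pm(1+O(h))\sqrt{\al_*^2-\al^2}\quad\text{on }\vp^\pm .
\end{equation}
For later use, we differentiate \eqref{rot} in $\theta$ and add the identity $(\cl_\psi-\al J)(i\psi)=if$. This gives
\begin{equation}\label{p}
(\cl_\psi-\al J)p=\si J\psi,\qquad p=i\psi+\p_\theta\psi .
\end{equation}

\subsection{Local uniqueness}
Let $\tilde\vp$ solve \eqref{prof} with some damping $\tilde\al>0$, and let it lie in the $\delta$-neighborhood of Theorem \ref{t1}. Translate it so that $|\tilde\vp|$ is maximal at $0$, and put $\theta=\arg\tilde\vp(0)$ and $\tilde\psi=e^{-i\theta}\tilde\vp$. The maximum of $\phi$ is uniformly nondegenerate, so $\tilde\psi=\phi+O(\sqrt\delta)$.

Let $(\psi,\al)$ be the solution constructed above for the same $f$. The difference $w=\tilde\psi-\psi$ satisfies $w_1'(0)=w_2(0)=0$ and
$$
\|\cl_\phi w-i(\tilde\al-\al)\phi\|_\infty\leq C(\sqrt\delta+h)\big(\|w\|_\infty+|\tilde\al-\al|\big).
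$$
By Lemma \ref{inv} with $\beta=0$, we get $w=0$ and $\tilde\al=\al$.

Finally, $\psi$ is even and $C^2$-close to $\phi$, so $0$ is the only maximum point of $|\psi|$ in a period. Hence solutions with different $\theta$ are not translates of each other. Theorem \ref{t1} is proved.

\section{Stability analysis, uniformly in the period}

Let $\psi$ be as in Section \ref{s3}, with $\theta\in(0,\pi)$. We write the equation in \eqref{ev} as
\begin{equation}\label{ode}
v''=(K^2+V)v,\qquad K=K(\mu)=(A(\psi_\infty)-\mu J)^{1/2},\qquad V=A(\psi)-A(\psi_\infty).
\end{equation}
We keep $\mu$ in a small disc about $0$, independent of $h$ and $T$, on which $\|K-I\|\leq1/8$. Note that $K(\mu)^\top=K(-\mu)$. By \eqref{w}, $V=-\diag(6\phi^2,2\phi^2)+O(he^{-x/2})$ on $[0,T]$.

\subsection{An exact dispersion relation}
Let $Y_\rn,Y_\rd$ be the $2\times2$ matrix solutions of \eqref{ode} with
$$
Y_\rn(T)=I,\quad Y_\rn'(T)=0,\qquad Y_\rd(T)=0,\quad Y_\rd'(T)=-I .
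$$
We split the Cauchy data at $x=0$ into two parts,
$$
Uv=(v_1'(0),v_2(0))^\top,\qquad Zv=(-v_1(0),v_2'(0))^\top,
$$
and apply $U$ and $Z$ to matrices column by column.

\begin{lemma}\label{volt}
For $j\in\{\rn,\rd\}$ and small $h,|\mu|$, the matrix $UY_j$ is invertible. The matrices
$$
B_j=e^{KT}(UY_j)^{-1},\qquad R_j=ZY_j\,(UY_j)^{-1}
$$
are analytic in $\mu$, uniformly bounded, and within $O(h)$ of their values at $h=0$. At $h=\mu=0$, $B_j$ is a diagonal matrix $B_j^0$, and $B^0_j\to4I$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By variation of constants, $G_j(x)=Y_j(x)e^{-K(T-x)}$ solves
$$
G_j(x)=G_j^{\rm free}(x)+\int_x^TK^{-1}\sinh(K(y-x))\,V(y)\,G_j(y)\,e^{-K(y-x)}\,dy,
$$
where $G_\rn^{\rm free}=\frac12(I+e^{-2K(T-x)})$ and $G_\rd^{\rm free}=\frac12K^{-1}(I-e^{-2K(T-x)})$. For $0\leq x\leq y\leq T$, the kernel has norm at most $Ce^{(y-x)/4}e^{-y/2}\leq Ce^{-y/4}$, and its derivative in $K$ has norm at most $C(1+y)e^{-y/4}$. The Volterra series therefore converges uniformly in $T$. It shows that $G_j$ is bounded, analytic in $\mu$, and within $O(h)$ of its value at $h=0$. Differentiating the variation of constants formula gives the same for $Y_j'(0)e^{-KT}$.

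It remains to bound the inverse of $UY_je^{-T}$ at $h=\mu=0$. There $Y_j=\diag(y_1,y_2)$, with $L_+y_1=0$ and $L_-y_2=0$. Let $T<\infty$. The function $y_2$ is a multiple of $\phi$ or of $\phi\int_x^T\phi^{-2}$, so $y_2(0)\neq0$. If $y_1'(0)=0$, then $y_1$ is even, and it is periodic for $j=\rn$ and antiperiodic for $j=\rd$. The first case contradicts Proposition \ref{known}. The second is impossible because $L_+\phi'=0$, so that both Floquet multipliers equal $1$.

As $T\to\infty$ with $h=0$, dominated convergence in the Volterra series gives $Y_\rn e^{-KT}\to\frac12F$ and $Y_\rd e^{-KT}\to\frac12FK^{-1}$ in $C^1_{loc}$. Here $F\sim e^{-Kx}$ is the decaying solution for $\phi=\sech$. At $\mu=0$ we have $F=\frac12\diag(-\sech',\sech)$, so $UY_je^{-T}\to\frac14I$. Continuity in $T$ finishes the proof.
\end{proof}

If $v$ and $\tilde v$ solve \eqref{ode} for $\mu$ and $-\mu$ respectively, then $\tilde v^\top v'-\tilde v'^\top v$ is constant. At $x=0$ it equals $(U\tilde v)^\top Zv-(Z\tilde v)^\top Uv$. For the pair $Y_j(\mu),Y_j(-\mu)$ its value at $T$ is $0$, and for the pair $Y_\rn(\mu),Y_\rd(-\mu)$ it is $I$. Hence $R_j(\mu)^\top=R_j(-\mu)$, and
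\begin{equation}\label{Delta}
\Delta(\mu):=R_\rn(\mu)-R_\rd(\mu)=B_\rd(-\mu)^\top\,e^{-2KT}\,B_\rn(\mu).
\end{equation}
In particular, the functions $E_o=(R_\rd)_{11}$, $E_e=(R_\rn)_{22}$, $\Delta_{11}$, $\Delta_{22}$ and $\Delta_{12}\Delta_{21}$ are even in $\mu$. So they are analytic in $\nu$, and real for real $\nu$.

\begin{proposition}\label{disp}
Let $z=\sin^2(\xi/2)$. The small eigenvalues $\mu$ of \eqref{ev}, with their algebraic multiplicities, are the zeros of
\begin{equation}\label{det}
(E_o+z\Delta_{11})(E_e-z\Delta_{22})-z(1-z)\Delta_{12}\Delta_{21}.
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of \eqref{ode} are even about $x=T$. So each solution splits as $v=v^\rn+v^\rd$, with $v^\rn$ even and $v^\rd$ odd about $T$, and $Zv^j=R_jUv^j$. With $c=\cos(\xi/2)$ and $s=\sin(\xi/2)$, the Floquet condition on $[0,2T]$ reads
$$
c\,v^\rd(0)+is\,v^\rn(0)=0,\qquad c\,(v^\rn)'(0)+is\,(v^\rd)'(0)=0 .
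$$
Two of these four equations say that $Uv^\rn=(-isX_1,cX_2)^\top$ and $Uv^\rd=(cX_1,-isX_2)^\top$ for some $X\in\C^2$. The other two then become
$$
\begin{pmatrix}E_o+s^2\Delta_{11}&isc\,\Delta_{12}\\-isc\,\Delta_{21}&E_e-s^2\Delta_{22}\end{pmatrix}X=0 .
$$
Thus \eqref{det} is the characteristic determinant of the boundary value problem, up to a nonvanishing analytic factor. The order of a zero of that determinant is the algebraic multiplicity of the eigenvalue, see \cite{G}.
\end{proof}

\subsection{Tracking the phase and translation eigenvalues}
Let $v^e$ be the second column of $Y_\rn(UY_\rn)^{-1}$, and $v^o$ the first column of $Y_\rd(UY_\rd)^{-1}$. Then $E_e=(v_2^e)'(0)$ and $E_o=-v^o_1(0)$.

First let $h=0$, so that $L_+v_1=-\mu v_2$ and $L_-v_2=\mu v_1$. The boundary conditions give
$$
v^e=\frac{(-\mu L_+^{-1}\phi,\ \phi)^\top}{\phi(0)}+O(\mu^2),\qquad
v^o=\frac{(\phi',\ \mu L_-^{-1}\phi')^\top}{\phi''(0)}+O(\mu^2),
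$$
where $L_+^{-1}\phi$ is even and $L_-^{-1}\phi'$ is odd. Integration by parts gives $\int_0^T\phi L_-v_2^e=\phi(0)E_e$ and $\int_0^T\phi'L_+v_1^o=\phi''(0)E_o$. Hence $E_e=e_+^0\mu^2+O(\mu^4)$ and $E_o=-e_-^0\mu^2+O(\mu^4)$, where
$$
e_+^0=-\frac{\dpr{L_+^{-1}\phi}\phi}{2\phi(0)^2}>0,\qquad e_-^0=\frac{\dpr{L_-^{-1}\phi'}{\phi'}}{2\phi''(0)^2}>0 .
$$
As $T\to\infty$, both $R_j$ converge to $ZF(UF)^{-1}$, for which the same computation holds on the half-line. So $e_\pm^0$ are bounded above and below on $[T_0,\infty)$.

Now let $h$ be small. By Lemma \ref{volt} and Rouch\'e's theorem, each of $E_e$ and $E_o$ has exactly one zero in a fixed disc $|\nu|\leq2\nu_1$, and this zero is real and $O(h)$. The function $\psi'$ solves \eqref{ode} with $\mu=\al$ and vanishes at $0$ and $T$. So the zero of $E_o$ is $\nu=0$. By the maximum principle,
\begin{equation}\label{fact}
E_e=e_+(\nu)(\nu-\nu_0),\qquad E_o=-e_-(\nu)\,\nu,\qquad e_\pm(\nu)=e_\pm^0+O(h+|\nu|).
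\end{equation}

To find $\nu_0$, multiply \eqref{p} by $\tilde v=v^e|_{\mu=-\al}$ and integrate over $[0,T]$. We have $p'(0)=p'(T)=0$ and $p_2(0)=\psi(0)$, so
$$
-\psi(0)\,E_e\big|_{\nu=0}=\si\int_0^T\tilde v^\top J\psi\,dx .
$$
Since $Y_\rn(UY_\rn)^{-1}=G_\rn(x)e^{-Kx}B_\rn$, we have $\tilde v=(0,\phi/\phi(0))^\top+O(he^{-x/2})$. The integral is therefore $\|\phi\|^2/(2\phi(0))+O(h)$, and
\begin{equation}\label{nu0}
\nu_0=(c_T+O(h))\,\si .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
For $\xi=0$, the function \eqref{det} is a nonvanishing multiple of $\nu(\nu-\nu_0)$. By Lemma \ref{small}, all eigenvalues with $|\nu|\geq\nu_1$ have $\Re\mu=0$. It remains to combine \eqref{nu0} with \eqref{sig}.
\end{proof}

\subsection{The interaction of neighboring pulses}
In this subsection and the next, $T\geq T_1$. Here $T_1$ is a large constant, chosen in particular so that, by Lemma \ref{small}, all eigenvalues with $|\nu|\geq\nu_1$ have $\Re\la=-\al$, for every $\xi$. Dividing \eqref{det} by $-e_+e_-$, we obtain
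$$
D(\nu,z)=(\nu-za)(\nu-\nu_0-zd)-z(1-z)g,
$$
where $a=\Delta_{11}/e_-$, $d=\Delta_{22}/e_+$ and $g=-\Delta_{12}\Delta_{21}/(e_+e_-)$ are functions of $\nu$. Let $a_0,d_0,g_0$ be their values at $\nu=0$, and put $\ve=e^{-7T/4}$. By \eqref{Delta}, we have $a,d=O(\ve)$ and $g=O(\ve^2)$ for $|\nu|\leq2\nu_1$.

Thus $D=\nu(\nu-\nu_0)+O(\ve)$. By the argument principle, $D=\cu(\nu)(\nu^2-P\nu+Q)$ on $|\nu|\leq\nu_1$, with real $P=\nu_0+O(\ve)$ and $Q=O(\ve)$. Then $\cu=1+O(\ve)$ on the boundary circle, and hence inside it. We evaluate $D$ and $\p_\nu D$ at $\nu=0$ and use Cauchy's estimates. With $b=\nu_0+zd_0$, this gives
\begin{equation}\label{PQ}
Q=(1+O(\ve))\,z\,\big[a_0b-(1-z)g_0\big],\qquad P=(1+O(\ve))\,b+za_0+O(z\ve^2).
\end{equation}

Next we compute $e^{-2KT}$ at $\mu=\al$. We have $K^2=(1-4r)I-H$, where $H$ is the matrix of $v\mapsto2\psi_\infty^2\bar v+i\al v$. Direct multiplication gives $H^2=(4r^2-\al^2)I$. By \eqref{al}, $|f_2|\leq C\al$. So $\Im\psi_\infty=O(\al)$ and $\psi_\infty^2=r+O(h\al)$, that is,
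$$
H=\begin{pmatrix}2r&-\al\\\al&-2r\end{pmatrix}+O(h\al).
$$
Let $\kappa=1+O(h^2)$ solve $\kappa^2-(\al^2-4r^2)/(4\kappa^2)=1-4r$, and put $\om=\sqrt{\al^2-4r^2}/\kappa$. This agrees with \eqref{Theta} for $\al>2r$, while $\om$ is imaginary for $\al<2r$. Then $K=\kappa I-H/(2\kappa)$, and
$$
e^{-2KT}=\eta\,(\sC I+\sS H),\qquad \eta=e^{-2\kappa T},\quad \sC=\cos\om T,\quad \sS=\frac{\sin\om T}{\kappa\om},
$$
with $\sS=T/\kappa$ if $\om=0$. Note that $e^{-9T/4}\leq\eta\leq\ve$.

Put $m=|\sC|+(\al+2r)|\sS|$, so that $m\geq1$. We insert $B_j(\pm\al)=(I+O(h))B_j^0$ in \eqref{Delta}. With positive numbers $k_1,k_2$, bounded above and below, we find
\begin{equation}\label{adg}
\begin{gathered}
a_0=k_1\eta\,\big(\sC+2r\sS+O(hm)\big),\qquad d_0=k_2\eta\,\big(\sC-2r\sS+O(hm)\big),\\
g_0=k_1k_2\eta^2\,\big(\al\sS+O(hm)\big)\big(\al\sS+O(hm)\big)\geq-C(hm\eta)^2 .
\end{gathered}
\end{equation}

The sign of $a_0$ is read off from two observations. First,
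\begin{equation}\label{o1}
\sC+2r\sS\geq m/2\qquad\text{if }\al\leq2r,\text{ or if }\al>2r\text{ and }\om T\leq\pi/4 .
\end{equation}
Indeed, $\sC,\sS>0$ in both cases, and in the second $\al\sS\leq(2r+\kappa\om)\sS\leq2r\sS+\sC$. Second, for $\al>2r$ and $\gamma=\arccos(2r/\al)$ we have $\kappa\om=\al\sin\gamma$, and so
\begin{equation}\label{o2}
\sC+2r\sS=\frac{\sin\Theta}{\sin\gamma},\qquad m\leq\frac3{\sin\gamma}.
\end{equation}

\subsection{Stable and unstable periods}

\begin{proposition}\label{exact}
Let $T\geq T_1$ and $0<\al<\al_*$. Then $\vp^-$ is diffusively stable if and only if $a_0<0$ and $a_0\nu_0>g_0$.
\end{proposition}

\begin{proof}
Here $\nu_0<0$. For $z=1$, the factor $\nu-a(\nu)$ of $D$ has a real zero with the sign of $a_0$. Near $z=0$, the zero of $D$ through the origin is
\begin{equation}\label{eck}
\nu=z\,\frac{a_0\nu_0-g_0}{\nu_0}+O(z^2).
\end{equation}
So both conditions are necessary.

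Assume that they hold. By \eqref{adg} and \eqref{o1}, $\al>2r$ and $\om T>\pi/4$. In particular
\begin{equation}\label{aT}
Ch\geq\al\geq1/(3T).
\end{equation}
We claim that, for $0\leq z\leq1$,
\begin{equation}\label{claim}
b<0,\qquad P\leq-c(|\nu_0|+z\eta).
\end{equation}
If $|\nu_0|\geq C'\ve$ for a large constant $C'$, this is clear from \eqref{PQ}. Otherwise, \eqref{sig}, \eqref{nu0} and \eqref{aT} give $\al\geq\al_*/2$. Then $r/\al=O(h)$ and $m\leq C$, so \eqref{adg} becomes
$$
a_0=k_1\eta(\sC+O(h)),\qquad d_0=k_2\eta(\sC+O(h)),\qquad g_0=k_1k_2\eta^2(1-\sC^2+O(h)).
$$
If $\sC\leq-\frac12$, then $a_0,d_0\leq-c\eta$, and \eqref{claim} follows because $\ve^2\ll\eta$. If $\sC>-\frac12$, then $a_0<0$ forces $\sC\leq Ch$. So $d_0\leq Ch\eta$, while $|\nu_0|>g_0/|a_0|\geq c\eta$. Hence $b\leq\nu_0/2$, and \eqref{claim} follows again.

The bracket in \eqref{PQ} is affine in $z$. It is positive at $z=0$ by assumption and at $z=1$ by \eqref{claim}. So $Q>0$ for $0<z\leq1$. By \eqref{claim} and \eqref{aT},
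$$
Q\leq Cz(\ve|\nu_0|+\ve^2)\leq Ce^{-5T/4}|P|<2\al^2|P| .
$$
Thus $\ch<0$, and Lemma \ref{hur} gives $\Re\la<0$ for all $\xi\neq0$. Together with \eqref{eck}, Theorem \ref{t2} and the continuity of the zeros in $z$, this proves diffusive stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(1) For $N\geq2$, take $\xi=2\pi\lfloor N/2\rfloor/N\in[2\pi/3,\pi]$, so that $z\geq3/4$. For $T\leq T_1$ and small $h$, Lemma \ref{mi} gives instability.

Let $T\geq T_1$. In the cases listed in \eqref{o1}, $a_0\geq cm\eta$. In the remaining cases, \eqref{aT} holds and $\sin\Theta\geq C_0h/2$. Then \eqref{o2} gives $a_0\geq cC_0hm\eta$ for large $C_0$. In all cases $a_0\gg\ve^2$, and $g_0\geq-a_0^2$ by \eqref{adg}, provided $C_0$ is large and $h_0$ is small. If $Q\geq0$, then \eqref{PQ} gives $b\geq(1-z)g_0/a_0\geq-a_0/4$, and so $P>0$. Thus $Q<0$ or $P>0$, and Lemma \ref{hur} gives instability.

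(2) Here $\Theta>\pi$, so $\om T>\pi/2$. Hence \eqref{aT} holds and $T\geq T_1$. By \eqref{adg} and \eqref{o2}, $a_0\leq-ch\eta$. By Theorem \ref{t2}, $\nu_0\leq-ce^{-T}$. Therefore
$$
a_0\nu_0\geq cT^{-1}e^{-13T/4}>C\ve^2\geq g_0,
$$
and Proposition \ref{exact} applies.
\end{proof}

At the fold we have $\nu_0=0$, while $g_0>0$ whenever $|\sin\om T|\geq Ch$. For such $T$, the condition $a_0\nu_0>g_0$ fails near $\al=\al_*$. So the restriction $\al\leq\al_*-e^{-T}$ cannot be replaced by $\al<\al_*$.

\section{The oscillatory instability near the shortest period}

We now prove Theorem \ref{t4}. Put $y=\pi x/T$ and $\ell=\pi^2/T^2$, so that $T=T_*$ corresponds to $\ell=2$. For even $2\pi$-periodic $\psi$, we consider
\begin{equation}\label{tur}
-\ell\psi_{yy}+\psi-2|\psi|^2\psi-i\al\psi=f,\qquad \int_{-\pi}^\pi\Im\psi\,dy=0,
\end{equation}
near the base point $(\psi,\al,\ell,f)=(1/\sqrt2,0,2,0)$.

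\subsection{The waves}
At the base point, the derivative of \eqref{tur} in $(\psi,\al)$ is
$$
(w,\al)\mapsto(-2w_1''-2w_1,\ -2w_2''-\al/\sqrt2).
$$
Its kernel and cokernel are spanned by $w_1=\cos y$. Let $s$ be the coefficient of $\cos y$ in $\Re\psi$. The Lyapunov--Schmidt reduction gives $\psi$ and $\al$ as analytic functions of $(s,\ell,f)$, and leaves one scalar equation. By the symmetry $y\mapsto y+\pi$, the function $\al$ is even in $s$, and the equation has the form $s\,\Gamma(s^2,\ell,f)=0$, with $\Gamma(0,\ell,0)=\ell-2$. So the nonconstant solutions are given by $\ell=\ell(s^2,f)$, and we take $s>0$. We show in the Appendix that
\begin{equation}\label{ell}
\ell(0,f)=2-3\sqrt2f_1+O(h^2),\qquad \tau:=\ell(0,f)-\ell(s^2,f)=s^2\big(6+O(s^2+h)\big).
\end{equation}

Thus $s^2$ and $\al$ are analytic functions of $(\ell,f)$ near $(2,0)$, and they represent a comb when $\tau>0$. Again $\al$ is odd in $f_2$. For $\ell\leq2$ its linear part is $-\rho_Tf_2$, with $\rho_T=\sqrt2+O(2-\ell)$. So Section \ref{fold} applies without change, with $\si=\p_\theta\al$ taken at fixed $\ell$ and $h$. It defines $\al_*$ and the two branches, and it gives \eqref{sig}, as well as \eqref{p} for $\tau>0$. The linear parts of $\tau,\si,\al$ in $(s^2,f_1,f_2)$ are $6s^2,\sqrt2f_1,-\sqrt2f_2$. So $(\tau,\si,\al)$ are analytic coordinates near the base point.

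All of this holds for $T_*\leq T\leq T_2$ and small $h$, with an absolute $T_2>T_*$, which we decrease as needed. At the end we fix $T_0\in(T_*,T_2)$ in Theorems \ref{t1}--\ref{t3}. For $T\in[T_0,T_2]$ and small $h$, we have $\tau>0$ for every $\theta$. The phase conditions in \eqref{rot} and \eqref{tur} then differ by a reparametrization of $\theta$ which is $C^1$-close to the identity. By local uniqueness, both constructions give the same $\al_*$ and $\vp^\pm$. It therefore suffices to consider $T\leq T_2$.

\subsection{The four small even eigenvalues}
By Lemma \ref{small}, only small $\mu$ can be unstable for $\xi=0$. At the base point, $\cl_\psi=\diag(-2\p_y^2-2,-2\p_y^2)$. We reduce $\cl_\psi-\mu J$ to the kernel of this operator by taking its Schur complement.

On odd functions, the kernel is spanned by $(\sin y,0)$. The Schur complement is a scalar, even in $\mu$, and equal to $\mu^2/2$ at the base point. So it has a single small zero in $\nu$. This zero is $\nu=0$, with eigenfunction $\psi_y$. There is thus no odd instability.

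On even functions, the kernel has the basis $\mathbf e_1=(\sqrt2\cos y,0)$, $\mathbf e_2=(0,1)$, orthonormal for $dy/2\pi$. The Schur complement is a $2\times2$ matrix with $M(-\mu)=M(\mu)^\top$, equal to $\diag(\mu^2/2,-\mu^2/2)$ at the base point. Its determinant is even in $\mu$ and in $s$. By the Weierstrass preparation theorem,
\begin{equation}\label{wei}
\det M=\cu\cdot(\nu^2-P\nu+Q),
\end{equation}
where $\cu=-1/4$ at the base point, and $P,Q$ are real analytic in $(\tau,\si,\al)$ and vanish at $0$. By complex conjugation, $P$ and $Q$ are even in $\al$.

If $\tau=0$, then $\p_s\psi|_{s=0}$ is an eigenfunction with $\mu=\al$. If $\si=0$ and $\tau>0$, then so is the function $p$ in \eqref{p}. In both cases $Q=0$, so $Q$ is divisible by $\tau\si$. The leading coefficients are computed in the Appendix, with the result
\begin{equation}\label{PQ2}
P=-\tfrac43\tau+2\si+O(\tau^2+h^2),\qquad Q=-8\tau\si\,\big(1+O(|\tau|+h)\big).
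\end{equation}

\subsection{Proof of Theorem \ref{t4}}
Put $\beta=2-\ell=4(T-T_*)/T_*+O((T-T_*)^2)$, and assume $\beta\geq Ch^2$ with $C$ large. On the branch $\vp^-$ put $\zeta=-\si$, so that $0\leq\zeta=O(h)$. By \eqref{ell},
$$
\tau=\beta+3\zeta+O(h^2+\beta h)\geq\beta/2+3\zeta>0 .
$$
So the whole branch consists of combs. Assertion (3) follows from Lemma \ref{mi}, since the hypothesis of Theorem \ref{t3}(2) is never met for $T\leq T_2$.

By \eqref{PQ2}, $P<0$ and $Q\geq0$. If $\zeta=0$, the roots are $\nu=0$ and $\nu=P$, and the comb is stable. For $\zeta>0$ we use Lemma \ref{hur}. With $b_\pm=\frac{15}2\pm3\sqrt6$,
\begin{align*}
\ch&=8\tau\zeta-\big(\tfrac23\tau+\zeta\big)^2+O\big(\tau(\tau^2+h^2)\big)\\
&=\tfrac49(\tau-b_-\zeta)(b_+\zeta-\tau)+O\big(\tau(\tau^2+h^2)\big).
\end{align*}
Since $\tau-b_-\zeta\geq\tau/2$, the sign of $\ch$ is that of
\begin{equation}\label{sgn}
b_0\zeta-\beta+O(\beta^2+h^2),\qquad b_0=b_+-3=\tfrac32(3+2\sqrt6).
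\end{equation}

Let $\zeta_0=\sqrt{\max\{2h^2-\al^2,0\}}$. We have $\al_*^2=2h^2+O(h^2\beta)$, so \eqref{sig} gives $\zeta^2=\zeta_0^2+O(h^2(\beta+\zeta))$. As $h^2\leq\beta$, the numbers $\zeta+\beta$ and $\zeta_0+\beta$ are comparable. Multiplying \eqref{sgn} by $(b_0\zeta+\beta)/(b_0\zeta_0+\beta)$, we see that $\ch$ has the sign of
$$
b_0\zeta_0-\beta+O(\beta^2+h^2).
$$
This is negative if $\beta\geq4b_0h$ and $T_2$ is close to $T_*$. For $\beta\leq4b_0h$ it equals $4(T_H-T)/T_*+O(h^2)$, because $T_H=T_*(1+b_0\zeta_0/4)$. Since $\ch>0$ forces $\zeta>0$, Lemma \ref{hur} now gives (1) and (2). \qed

\section{Uniqueness of the stable comb}

We prove Theorem \ref{t5}, with constants that may depend on $T$. Consider a sequence of stable nonconstant solutions with $h\to0$ and $\al/h^2\to\infty$. By Theorems \ref{t1} and \ref{t2}, it suffices to show that a subsequence converges uniformly to a rotated translate of $\phi_T$.

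\subsection{A priori bounds}
Put $\Lambda=\|\vp\|_\infty$. We have $\dpr{\cl_\vp\vp'}{\vp'}=\al\dpr{J\vp'}{\vp'}=0$ and $\cl_\vp\geq1-6\Lambda^2$, so $6\Lambda^2\geq1$. Pairing \eqref{prof} with $\vp$ gives
\begin{equation}\label{ids}
\al\|\vp\|^2=h\,\Im\int\vp,\qquad \|\vp\|_{H^1}^2=2\int|\vp|^4+h\,\Re\int\vp .
\end{equation}
If $\|\vp\|\to0$, the second identity and the Gagliardo--Nirenberg inequality give $\Lambda\to0$, which is impossible. So $\|\vp\|\geq c$, and the first identity gives $\al\leq Ch$.

Let $W=\Im(\bar\vp\vp')$. Pairing \eqref{prof} with $\vp'$ gives $\al\int W=0$. Also $W'=h\Im\vp-\al|\vp|^2$. With \eqref{ids}, we conclude that $|W|\leq Ch\Lambda$.

We claim that $\limsup\Lambda\leq1$. Otherwise $\Lambda\geq1+c$ along a subsequence. The function $\chi(y)=\vp(y/\Lambda)/\Lambda$ has period $2T\Lambda$ and satisfies
$$
\chi''=\Lambda^{-2}\chi-2|\chi|^2\chi+O(h\Lambda^{-2}),\qquad \Im(\bar\chi\chi')=O(h\Lambda^{-2}).
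$$
At a local maximum of $|\chi|$ of height close to $1$, we thus have $\chi'=O(h\Lambda^{-2})$. On bounded intervals around such a point, $\chi$ is $O(h\Lambda^{-2})$-close in $C^2$ to a rotated real solution of the unperturbed equation with the same height. Since $\Lambda\geq1+c$, that solution is a sign-changing cnoidal wave. Its period is bounded above and below, and a shift by half a period reverses its sign.

So from one such maximum to the next, the height changes by $O(h\Lambda^{-2})$ and the phase by $\pi+O(h\Lambda^{-2})$. The integral of $\chi$ over two consecutive steps is $O(h\Lambda^{-2})$. Starting from the global maximum, we cover a period in $O(\Lambda)$ steps, and the accumulated errors are $O(h)$. In particular the heights stay close to $1$, and the number of steps is even. Hence $\int\vp\,dx=\int\chi\,dy=O(h)$. By \eqref{ids}, $\al=O(h^2)$, which is a contradiction.

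\subsection{Identifying the limit}
By these bounds and \eqref{prof}, a subsequence converges in $C^2$ to a nonzero $2T$-periodic solution of \eqref{prof} with $\al=h=0$. This solution has $W=0$, so it is real up to a constant phase. Its modulus is at most $1$, so it does not change sign. Up to rotation and translation, it is therefore $1/\sqrt2$ or $\phi_{T/N}$ for some $N\geq1$.

The constant has the eigenvalue $\mu=\sqrt{\ell(2-\ell)}>0$, where $\ell=\pi^2/T^2<2$. For $N\geq2$, the wave $\phi_{T/N}$ has a $2T$-periodic eigenfunction with $\Re\mu>0$, by Lemma \ref{mi}. Such an eigenvalue would persist along the sequence, and since $\al\to0$, this contradicts stability. So the limit is $\phi_T$, and Theorem \ref{t5} is proved.

\appendix
\section{Computation of the coefficients at $T=T_*$}

We first verify \eqref{ell}. For $s=0$, the solution of \eqref{tur} is a real constant $c$, with $c-2c^3=f_1$ and $\al=-f_2/c$. Thus $c=1/\sqrt2-f_1/2+O(h^2)$. At $\ell=\ell(0,f)$ the first Fourier mode is degenerate, that is,
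$$
(\ell+1-6c^2)(\ell+1-2c^2)+\al^2=0 .
$$
So $\ell(0,f)=6c^2-1+O(h^2)=2-3\sqrt2f_1+O(h^2)$.

For $f=0$, the function $w=\psi-1/\sqrt2$ solves $\ell w''+2w+3\sqrt2w^2+2w^3=0$. Comparing the terms of order $s^2$, and the coefficients of $s^3\cos y$, gives
\begin{equation}\label{exp}
w=s\cos y+\frac{\sqrt2}4s^2(\cos2y-3)+O(s^3),\qquad \ell=2-6s^2+O(s^4).
\end{equation}
This proves \eqref{ell}.

We now verify \eqref{PQ2}. Since $P$ is even in $\al$ and $Q$ is divisible by $\tau\si$, it suffices to find the leading terms for $\al=0$. Then $f$ and $\psi$ are real, $\cl_\psi=\diag(\cl_+,\cl_-)$, and
$$
\cl_-\psi=f_1,\qquad \cl_+\p_s\psi=(\p_s\ell)\,\psi_{yy}.
$$
Give $s$ and $\mu$ weight one and $f_1$ weight two, and write $O_j$ for terms of weight at least $j$. Let $\tilde{\mathbf e}_j$ be the even function which has the same projection as $\mathbf e_j$ onto the span of $\mathbf e_1,\mathbf e_2$, and which $\cl_\psi$ maps into that span. By the definition of the Schur complement,
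$$
M_{ij}(0)=\dpr{\cl_\psi\tilde{\mathbf e}_j}{\tilde{\mathbf e}_i},\qquad \p_\mu M_{ij}(0)=-\dpr{J\tilde{\mathbf e}_j}{\tilde{\mathbf e}_i}.
$$
The two identities for $\cl_\pm$ show that $\tilde{\mathbf e}_1=(\sqrt2\,\p_s\psi+O_2,0)$ and $\tilde{\mathbf e}_2=(0,\psi/\dpr\psi1)$. Pairing them with $\tilde{\mathbf e}_j$ and using \eqref{exp}, we get
$$
M_{11}(0)=-s\,\p_s\ell+O_3=12s^2+O_3,\qquad M_{22}(0)=\sqrt2f_1+O_3=\si+O_3,
$$
$$
\p_\mu M_{12}(0)=\p_s\dpr\psi\psi+O_2=-2s+O_2 .
$$
For real $\psi$, the diagonal entries of $M$ are even in $\mu$ and the others are odd. Hence
$$
M=\begin{pmatrix}12s^2+\mu^2/2&-2s\mu\\2s\mu&\si-\mu^2/2\end{pmatrix}+O_3,\qquad
-4\det M=\nu^2+(8s^2-2\si)\nu-48s^2\si+O_5 .
$$
Since $\tau=6s^2+O_4$, comparison with \eqref{wei} gives \eqref{PQ2}.

\end{document}
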